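\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mSpec}{mSpec}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\lo}{\otimes^{\mathbf L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
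\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Isomorphism classes of tilting modules]{Ranks and isomorphism classes of tilting modules over commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian ring and $T$ an $n$-tilting module. The derived fibre of a module $M\in\Add T$ at a prime $\p$ is a vector space placed in a single degree; let $\rho_M(\p)$ be its dimension. We prove that the function $\rho_M$ determines $M$ up to isomorphism, provided that it takes no finite non-zero value outside an explicit set of isolated primes. This extends both Bass's theorem on big projective modules and Matlis's classification of injective modules over Gorenstein rings. In particular, a tilting module of infinite rank is determined by its localizations up to isomorphism, and not merely up to equivalence. When $\Spec R$ is countable, we decompose the modules of infinite rank in $\Add T$ into canonical summands indexed by $\Spec R$, and we show that every matching family of $n$-tilting $R_\m$-modules of infinite rank is the family of localizations of a unique $n$-tilting $R$-module.
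\end{abstract}

\maketitle

\section*{Introduction}

The $n$-tilting classes over a commutative noetherian ring $R$ correspond to certain functions $\varphi\colon\Spec R\to\{0,\dots,n\}$ by \cite{APST}; see \cite{HS} for arbitrary commutative rings. Trlifaj and \c{S}ahinkaya \cite{TS} deduced that a tilting module $T$ is determined by its localizations up to equivalence, and their gluing was extended to t-structures in \cite{HHZ}. These results identify the class $\Add T$, but they do not tell its members apart. The structure of the modules is known in special cases, such as over Dedekind domains \cite{BET} and for strictly increasing $\varphi$ \cite{HNS}. Fuchs \cite{F} treated a related problem for divisible modules over valuation domains, and the cotilting side is studied in \cite{STH}. The closing remark of \cite{TS} notes the difficulty of getting back from the localizations of $T$ to $T$ itself.

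Two classical theorems suggest what to expect. For $\varphi=0$, the class $\Add T$ consists of the projective modules, and those of infinite rank are classified by their ranks (Bass \cite{B}). For the height function of a Gorenstein ring of finite dimension, $\Add T$ consists of the injective modules, which are classified by one cardinal for each prime (Matlis \cite{M}). In general, one can think of the modules in $\Add T$ as tilted vector bundles \cite{HST}.

We prove a common generalization of these two theorems which holds for every tilting module over every commutative noetherian ring. For $M\in\Add T$, put
$$\rho_M(\p)=\dim_{k(\p)}\Tor^R_{\varphi(\p)}(k(\p),M).$$
Call $\p$ isolated if no other prime comparable to $\p$ has the same value of $\varphi$, and call $M$ big if $\rho_M$ is zero or infinite at each non-isolated prime. Our main result says that big modules with the same rank function are isomorphic (Theorem \ref{main}). So a big tilting module is determined up to isomorphism by its localizations, and even by its fibres (Corollary \ref{local}). The underlying splitting theorem also has consequences for all modules in $\Add T$. For example, two of them are isomorphic as soon as each is a direct summand of the other (Corollary \ref{conseq}). In the last section we assume that $\Spec R$ is countable. We then describe which functions with zero or infinite values occur as ranks, and we lift the tilting correspondence of \cite{TS} from equivalence classes to isomorphism classes (Theorem \ref{structure} and Corollary \ref{glue}).

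The modules in $\Add T$ need not be direct sums of countably generated ones, and their finitely generated pieces do not split off. So Bass's proof does not carry over. We replace it by three tools: a general position lemma in the tradition of \cite{EE}, a Lazard type lemma based on the Koszul generators of \cite{AJS}, and a transfinite construction along a Hill family.

\section*{Preliminaries}

Throughout, $R$ is a commutative noetherian ring and $k(\p)$ is the residue field at $\p\in\Spec R$. We write $\Hom$ for morphisms in the derived category of $R$; between modules, these are the usual homomorphisms. Lower indices are homological, and $H^j=H_{-j}$. For a perfect complex $S$, we put $S^*=\RHom(S,R)$ and $\pd_\p S=\sup\{i\mid H_i(k(\p)\lo S)\neq0\}$. The sets $\{\p\mid\pd_\p S\geq i\}$ are closed. The Koszul complex on a finite generating set of $\p$ is denoted by $K(\p)$.

Recall that a module $T$ is \emph{$n$-tilting} if it has projective dimension $\leq n$, $\Ext^i_R(T,T^{(\kappa)})=0$ for all $i>0$ and all cardinals $\kappa$, and there is an exact sequence $0\to R\to T_0\to\dots\to T_n\to0$ with all $T_i\in\Add T$. We fix such a module $T$ and put
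$$\cB=\{M\mid\Ext^{>0}_R(T,M)=0\},\qquad\cA=\{M\mid\Ext^{>0}_R(M,\cB)=0\},\qquad\cK=\cA\cap\cB.$$
Let $\cS$ be the class of finitely generated modules in $\cA$. The following facts are known.

\begin{theorem}\label{known}
\begin{itemize}
\item[\rm(a)] \cite[Chapters 6 and 13]{GT} $\cK=\Add T$, and $\cA$ consists of the direct summands of $\cS$-filtered modules. All modules in $\cA$ have projective dimension $\leq n$.
\item[\rm(b)] \cite[Theorem 4.2]{APST} The $n$-tilting classes correspond bijectively to the order preserving functions $\varphi\colon\Spec R\to\{0,\dots,n\}$ with $\varphi(\p)\leq\depth R_\p$ for all $\p$. If $\varphi$ corresponds to $\cB$, then
$$\cB=\{M\mid\Tor_i^R(R/\p,M)=0\text{ for all }\p\text{ and all }i<\varphi(\p)\}.$$
Moreover, $\Tor^R_{>0}(\cS,N)=0$ if and only if $\depth_{R_\p}N_\p\geq\varphi(\p)$ for all $\p$.
\end{itemize}
\end{theorem}

In terms of the characteristic sequence $(P_0,\dots,P_{n-1})$ used in \cite{TS}, $\varphi(\p)$ is the number of indices $i$ with $\p\notin P_i$. From now on, $\varphi$ denotes the function corresponding to $\cB$.

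We need Hill's lemma in the form that keeps track of the indices.

\begin{lemma}\label{hill}\cite[\S7.1]{GT}
Let $G$ have a filtration with consecutive factors $S_\lambda\in\cS$ $(\lambda\in\Lambda)$. Then there is a family of subsets of $\Lambda$, called \emph{closed}, and a submodule $G_L\subseteq G$ for each closed set $L$, such that:
\begin{itemize}
\item[\rm(i)] $\emptyset$ and $\Lambda$ are closed, $G_\emptyset=0$, $G_\Lambda=G$, and each $\lambda$ lies in a finite closed set;
\item[\rm(ii)] any union of closed sets $L_j$ is closed, and $G_{\bigcup L_j}=\sum G_{L_j}$;
\item[\rm(iii)] if $L\subseteq L'$ are closed, then $G_{L'}/G_L$ is filtered by the $S_\lambda$ with $\lambda\in L'\setminus L$.
\end{itemize}
\end{lemma}

The submodules $G_L$ with $L$ finite will be called the \emph{finite stages} of $G$. They belong to $\cS$, and $G$ is their directed union. So each morphism from a perfect complex to $G$ factors through a finite stage. Each homomorphism from $G_L$ to a module in $\cB$ extends to $G$, because $G/G_L\in\cA$.

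\section{Fibres and strata}

\begin{definition}
Consider the equivalence relation on $\Spec R$ generated by the pairs $\p\subseteq\q$ with $\varphi(\p)=\varphi(\q)$. Its classes are the \emph{strata}. A prime $\p$ is \emph{isolated} if $\{\p\}$ is a stratum, and $I$ denotes the set of all isolated primes.

For a complex $X$, we put
$$F_\p X=H_{\varphi(\p)}(k(\p)\lo X),\qquad\rho_X(\p)=\dim_{k(\p)}F_\p X,\qquad Z(X)=\{\p\mid F_\p X\neq0\}.$$
We call $\rho_X$ the \emph{rank function} of $X$. For a morphism $v$, let $N(v)$ be the set of primes $\p$ such that $F_\p v$ is not injective.

Let $\cP$ be the class of perfect complexes $S$ with $\pd_\p S\leq\varphi(\p)$ for all $\p$. Let $\cY$ be the class of complexes $Y$ with $H_i(R/\p\lo Y)=0$ for all $\p$ and all $i<\varphi(\p)$. The modules in $\cY$ are exactly those in $\cB$.
\end{definition}

\begin{lemma}\label{basic}
Let $S\in\cP$.
\begin{itemize}
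\item[\rm(a)] There are finitely many primes $\p_j$, called the \emph{generic primes} of $S$, such that $Z(S)=\bigcup_j\{\q\supseteq\p_j\mid\varphi(\q)=\varphi(\p_j)\}$.
\item[\rm(b)] Let $v\colon S\to S'$ be a morphism in $\cP$ with cone $C$. Then $C[-1]\in\cP$ and $N(v)=Z(C[-1])$. If $N(v)=\emptyset$, then $C\in\cP$.
\item[\rm(c)] If $Y\in\cY$, then $\Hom(S,Y[i])=0$ for all $i>0$, and
$$\Hom(S,Y)\otimes k(\p)\cong\Hom_{k(\p)}(F_\p S,F_\p Y)\quad\text{for all }\p.$$
\item[\rm(d)] $\cS\subseteq\cP$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For each $0\leq i\leq n$, take those minimal primes of the closed set $\{\p\mid\pd_\p S\geq i\}$ at which $\varphi$ equals $i$.

(b) The homology of $k(\p)\lo C$ vanishes above degree $\varphi(\p)+1$, and it equals $\Ker F_\p v$ in that degree.

(c) The module $H^j(S^*)$ has a finite filtration by modules $R/\p$ with $\varphi(\p)\geq j$. So $\RHom(S,Y)\cong S^*\lo Y$ has no homology in negative degrees. This gives the first claim, and it shows that $\Hom(S,Y)\otimes k(\p)\cong H_0(S^*\lo Y\lo k(\p))$. The latter is the sum of the spaces $\Hom_{k(\p)}(H_i(k(\p)\lo S),H_i(k(\p)\lo Y))$, and only $i=\varphi(\p)$ contributes.

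(d) Let $N$ be the $\varphi(\p)$-th syzygy of $k(\p)$ over $R_\p$. Since $\varphi(\q)\leq\depth R_\q$, we have $\depth N_\q\geq\varphi(\q)$ for all $\q$. By Theorem \ref{known}(b), $\Tor_i^R(k(\p),\cS)=0$ for $i>\varphi(\p)$.
\end{proof}

By (d), each $A\in\cA$ has projective dimension $\leq\varphi(\p)$ after localization at $\p$. Hence $k(\p)\lo M\cong(F_\p M)[\varphi(\p)]$ for $M\in\cK$. Also, an exact sequence $0\to A'\to A\to A''\to0$ with $A''\in\cA$ induces an exact sequence
\begin{equation}\label{left}
0\to F_\p A'\to F_\p A\to F_\p A''\to\Tor^R_{\varphi(\p)-1}(k(\p),A').
\end{equation}
We then regard $F_\p A'$ as a subspace of $F_\p A$. The functors $F_\p$ commute with direct limits. So in the notation of Lemma \ref{hill},
\begin{equation}\label{count}
\dim F_\p G_L\leq\sum_{\lambda\in L}\dim F_\p S_\lambda .
\end{equation}
If $v\colon S\to G$ is a morphism with $S\in\cP$ and $G$ is $\cS$-filtered, then $v$ factors through a finite stage, and this does not change $N(v)$. Thus $N(v)$ has the form described in Lemma \ref{basic}(a).

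\begin{lemma}\label{semi}
Let $A\in\cA$, and let $\p\subseteq\q$ lie in the same stratum.
\begin{itemize}
\item[\rm(a)] If $F_\q A=0$, then $F_\p A=0$.
\item[\rm(b)] If $\Tor_j^R(R/\p,A)=0$ for all $j<\varphi(\p)$, then $\rho_A(\p)=\rho_A(\q)$.
\end{itemize}
In particular, for $M\in\cK$, the function $\rho_M$ has a constant value $\rho_M(\Sigma)$ on each stratum $\Sigma$.
\end{lemma}
\begin{proof}
Put $i=\varphi(\p)$ and $D=R_\q/\p R_\q$. Then $D\lo A$ is represented by a complex of free $D$-modules in degrees $0,\dots,i$. In case (a), its top differential is injective modulo the maximal ideal. So this differential splits on each finitely generated free summand, and it stays injective over $k(\p)$. In case (b), the complex is isomorphic to $P[i]$ for a projective $D$-module $P$, and $P$ is free by \cite{K1}.
\end{proof}

At the isolated primes, the fibres of a homomorphism can be prescribed.

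\begin{lemma}\label{interp}
Let $B\in\cK$.
\begin{itemize}
\item[\rm(a)] For $S\in\cP$, the map $\Hom(S,B)\to\prod_{\p\in I}\Hom_{k(\p)}(F_\p S,F_\p B)$ is surjective.
\item[\rm(b)] Let $A_0\subseteq A$ be modules such that $A/A_0$ is $\cS$-filtered, and let $b_0\colon A_0\to B$. For each $\p\in I$, let $\beta_\p\colon F_\p A\to F_\p B$ be a linear map extending $F_\p b_0$. Then $b_0$ extends to $b\colon A\to B$ with $F_\p b=\beta_\p$ for all $\p\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The set $I_0=I\cap Z(S)$ is finite by Lemma \ref{basic}(a). Consider the triangle
$$Y\to B\to\bigoplus_{\p\in I_0}k(\p)\lo B\to Y[1].$$
By Lemma \ref{basic}(c), it suffices to prove that $Y\in\cY$. For this, we must check that the second morphism becomes surjective after applying $H_j(R/\rr\lo-)$, whenever $\rr$ is a prime and $j\leq\varphi(\rr)$. The summand indexed by $\p$ contributes only if $\rr\subseteq\p$ and $j\geq\varphi(\p)$. As $\p$ is isolated, this forces $\rr=\p$ and $j=\varphi(\p)$. The map is then the localization at $\p$ of the $R/\p$-module $E=\Tor_j^R(R/\p,B)$. For $s\notin\p$, we have $E/sE\cong\Tor_j^R(R/(\p,s),B)$. This module is zero, because $\varphi>j$ on the primes containing $(\p,s)$. So $E$ is divisible, and it maps onto $E_\p$.

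(b) By induction along the filtration, we may assume that $A/A_0=S\in\cS$. Take any extension $b$ of $b_0$. By \eqref{left}, each $\beta_\p-F_\p b$ factors through $F_\p A\to F_\p S$. By (a), we can correct $b$ by a map $A\to S\to B$.
\end{proof}

The next lemma replaces the unimodular elements in Bass's proof.

\begin{lemma}\label{general}
Let $S\in\cP$ and $M\in\cB$. Let $\pi\colon M\to G$ be a homomorphism into an $\cS$-filtered module such that $F_\q\pi$ has infinite rank for all $\q\in Z(S)$. Then there is $u\colon S\to M$ with $N(\pi u)=\emptyset$.
\end{lemma}
\begin{proof}
Assume that, for some $i$, there is $u$ such that $\varphi\leq i$ on $N(\pi u)$. This holds for $i=n$. Among all such $u$, choose one for which the closed subset $N(\pi u)\cap\varphi^{-1}(i)$ of the noetherian space $\varphi^{-1}(i)$ is minimal. We show that this subset is empty. The lemma then follows by downward induction on $i$.

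Suppose that it contains a prime $\p$. Let $G_1$ be a finite stage through which $\pi u$ factors, and let $\bar\pi\colon M\to G/G_1$ be induced by $\pi$. By \eqref{left}, $F_\p\bar\pi$ has infinite rank. By Lemma \ref{basic}(c), there is $u'\colon S\to M$ with $\p\notin N(\bar\pi u')$. Write
$$N(\bar\pi u')=\bigcup_j\{\q\supseteq\p_j\mid\varphi(\q)=\varphi(\p_j)\}$$
as a finite union. No $\p_j$ with $\varphi(\p_j)\geq i$ is contained in $\p$, since otherwise $\varphi(\p_j)=i$ and $\p\in N(\bar\pi u')$. So there is $t\notin\p$ lying in all $\p_j$ with $\varphi(\p_j)\geq i$.

Put $u''=u+tu'$, and let $\varphi(\q)\geq i$. If $t\notin\q$, then $\q\notin N(\bar\pi u')$. Since $\bar\pi u''=t\bar\pi u'$, we get $\q\notin N(\pi u'')$. If $t\in\q$, then $F_\q u''=F_\q u$. Hence the primes of $N(\pi u'')$ with $\varphi\geq i$ all lie in $N(\pi u)\setminus\{\p\}$. This contradicts the choice of $u$.
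\end{proof}

\begin{lemma}\label{extend}
Let $v\colon S\to G$, where $S\in\cP$, $G$ is $\cS$-filtered, and $N(v)=\emptyset=Z(S)\cap I$. Then for each $w\colon S\to B$ with $B\in\cK$, there is $b\colon G\to B$ such that $bv=w$ and $F_\p b=0$ for all $\p\in I$.
\end{lemma}
\begin{proof}
Factor $v$ through $v_1\colon S\to G_1$, where $G_1$ is a finite stage. The cone $C$ of $v_1$ lies in $\cP$, so $w=b_1v_1$ for some $b_1\colon G_1\to B$ by Lemma \ref{basic}(b) and (c). For $\p\in I$, the map $F_\p G_1\to F_\p C$ is injective, because $F_\p S=0$. By Lemma \ref{interp}(a), we can change $b_1$ by a morphism $G_1\to C\to B$ so that $F_\p b_1=0$ for all $\p\in I$. Now extend $b_1$ to $G$ by Lemma \ref{interp}(b).
\end{proof}

Let $\cF$ be the class of modules $L\in\cB$ of finite flat dimension such that $\Tor_i^R(k(\p),L)=0$ for all $\p$ and all $i>\varphi(\p)$. It contains all direct limits of modules from $\cK$.

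\begin{lemma}\label{lazard}
Let $W$ be a union of strata, and let $L\in\cF$ satisfy $Z(L)\subseteq W$. Then each morphism $x\colon S_0\to L$ from a perfect complex factors through some $S\in\cP$ with $Z(S)\subseteq W$.
\end{lemma}
\begin{proof}
Put $\psi=\varphi$ on $W$ and $\psi=\varphi-1$ outside $W$. Since $W$ is a union of strata, $\psi$ is order preserving. We have to factor $x$ through a perfect complex $S$ with $\pd_\q S\leq\psi(\q)$ for all $\q$. Let $\cG$ consist of the complexes $K(\p)[-j]$ with $j\leq\psi(\p)$ and the complexes $R[-j]$ with $j<0$. If $U$ is a finite extension of members of $\cG$, then $S=U^*$ satisfies the required inequalities.

By the small object argument, there is a complex $V$ with $\Hom(\cG,V)=0$ which is obtained from $S_0^*$ by repeatedly attaching cones along morphisms from members of $\cG$. Then $H^j(V)=0$ for $j<0$. By the depth sensitivity of Koszul complexes \cite{FI}, $\Ext^j_R(R/\p,V)=0$ for $j\leq\psi(\p)$. So $E(R/\p)$ occurs in the minimal injective resolution of $V$ only in cohomological degrees $>\psi(\p)$. On the other hand, $E(R/\p)$ is filtered by $k(\p)$-vector spaces, whence $\Tor_i^R(E(R/\p),L)=0$ for $i>\psi(\p)$. Since $L$ has finite flat dimension, it follows that $H_0(V\lo L)=0$.

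Thus the element $x\in H_0(S_0^*\lo L)$ vanishes in $H_0(V'\lo L)$ for a subcomplex $V'\subseteq V$ involving only finitely many of the cones. The fibre $U$ of $S_0^*\to V'$ is a finite extension of members of $\cG$, and $x$ lifts to $H_0(U\lo L)=\Hom(U^*,L)$. That is, $x$ factors through $U^*$.
\end{proof}

\section{The classification}

Our aim is to construct maps $f\colon X\to M$ and $g\colon M\to X$ with $gf=1$. The first lemma corrects a given pair of maps at one element, while keeping the earlier corrections.

\begin{lemma}\label{step}
Let $X,M\in\cK$, and let $W$ be a union of strata disjoint from $I$. Let $\pi\colon M\to G$ be a homomorphism into an $\cS$-filtered module such that $F_\q\pi$ has infinite rank for all $\q\in W$. Let $f\colon X\to M$ and $g\colon M\to X$ be such that $h=1-gf$ satisfies $F_\q h=0$ for all $\q\notin W$.

Then for each $y\in X$ and each finite set $E\subseteq M$, there are $f'\colon X\to M$ and $g'\colon M\to X$ such that
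\begin{itemize}
\item[\rm(i)] $g'f'(y)=y$;
\item[\rm(ii)] $f'=f$ on $\Ker h$, and $g'=g$ on $E$ and on $\Ker\pi$;
\item[\rm(iii)] $F_\p f'=F_\p f$ and $F_\p g'=F_\p g$ for all $\p\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $X$ as a direct summand of an $\cS$-filtered module $\widetilde X$, with projection $r\colon\widetilde X\to X$. Let $S_0$ be a finite stage of $\widetilde X$ containing $y_1=h(y)$. The direct limit $L$ of the sequence $X\overset{h}\to X\overset{h}\to\cdots$ lies in $\cF$, and $Z(L)\subseteq W$. Apply Lemma \ref{lazard} to the composite $S_0\overset{r}\to X\to L$. Since perfect complexes are compact, we obtain $S\in\cP$ with $Z(S)\subseteq W$, morphisms $\alpha\colon S_0\to S$ and $\beta\colon S\to X$, and an integer $k$ such that $\beta\alpha=h^kr|_{S_0}$.

Put $f_1=f(1+h+\dots+h^k)$, so that $gf_1=1-h^{k+1}$. Let $G_1$ be a finite stage of $G$ containing $\pi(E)$ and $\pi f_1(y)$, and let $\bar\pi\colon M\to G/G_1$ be induced by $\pi$. Then $F_\q\bar\pi$ has infinite rank for all $\q\in W$. By Lemma \ref{general}, there is $u\colon S\to M$ with $N(\bar\pi u)=\emptyset$. By Lemma \ref{extend}, there is $b\colon G/G_1\to X$ such that
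$$b\bar\pi u=\beta-gu\qquad\text{and}\qquad F_\p b=0\ \text{ for all }\p\in I.$$
Extend the homomorphism $u\alpha\colon S_0\to M$ to $\widetilde X$, and let $a\colon X\to M$ be the restriction of this extension. Define
$$f'=f_1+ah,\qquad g'=g+b\bar\pi.$$
Conditions (ii) and (iii) are clear. Since $f'(y)=f_1(y)+(u\alpha)(y_1)$ and $\bar\pi f_1(y)=0$, we get
$$g'f'(y)=y-h^k(y_1)+(gu\alpha)(y_1)+((\beta-gu)\alpha)(y_1)=y.\qedhere$$
\end{proof}

To iterate this step transfinitely, we must make sure that the fibres of $M$ are not used up too early. Given $X,M\in\cK$, write $X\oplus M$ as a direct summand of an $\cS$-filtered module $\Omega$, with factors $S_\lambda$ $(\lambda\in\Lambda)$, and apply Lemma \ref{hill} to $\Omega$. Call a closed set $L$ \emph{admissible} if $\Omega_L$ is stable under the projections onto $X$ and $M$. Let $X_L\subseteq X$ and $M_L\subseteq M$ be the images of $\Omega_L$ under these projections. Unions of admissible sets are admissible, and each $\lambda$ lies in a countable admissible set. The modules $X_L$ and $M_L$ are direct summands of $\Omega_L$, and $X/X_L$ is a direct summand of $\Omega/\Omega_L$. So all three belong to $\cA$.

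\begin{lemma}\label{exhaust}
Let $\Sigma$ be a stratum with $\rho_X(\Sigma)\neq0$. Then there is an admissible set $L$ of cardinality $\leq\rho_X(\Sigma)+\aleph_0$ such that $F_\q X_L=F_\q X$ for all $\q\in\Sigma$.
\end{lemma}
\begin{proof}
Put $\kappa=\rho_X(\Sigma)+\aleph_0$. For $\p\in\Sigma$, say that $L$ is \emph{$\p$-saturated} if $F_\p X_L=F_\p X$ and $\Tor_j^R(R/\p,X_L)=0$ for all $j<\varphi(\p)$. If $|L|\leq\kappa$, then these Tor modules are $\leq\kappa$-generated, and they map to zero in $\Tor_j^R(R/\p,X)=0$. Fix $\p_0\in\Sigma$. By enlarging $\omega$ times, we find an admissible set $L$ with $|L|\leq\kappa$ which is $\p$-saturated for $\p=\p_0$, and for each $\p\in\Sigma$ that is a generic prime of some $S_\lambda$ with $\lambda\in L$.

Put $C=X/X_L$ and $\Sigma'=\{\q\in\Sigma\mid F_\q C=0\}$. By \eqref{left}, it suffices to show that $\Sigma'=\Sigma$. If $L$ is $\p$-saturated, then $\Tor_j^R(R/\p,C)=0$ for $j<\varphi(\p)$, and $F_\p C=0$. By Lemma \ref{semi}(b), $\Sigma'$ then contains all primes of $\Sigma$ above $\p$. In particular, $\p_0\in\Sigma'$.

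Let $\q\in\Sigma'$. Then $F_\q X_L=F_\q X\neq0$. By \eqref{count}, $\q\in Z(S_\lambda)$ for some $\lambda\in L$. So $\q$ contains a prime $\p\in\Sigma$ for which $L$ is $\p$-saturated, and hence $\Sigma'$ contains all primes of $\Sigma$ above $\q$. By Lemma \ref{semi}(a), it also contains all primes of $\Sigma$ below $\q$. Thus $\Sigma'=\Sigma$.
\end{proof}

\begin{theorem}\label{split}
Let $X,M\in\Add T$ satisfy $\rho_X\leq\rho_M$. Assume that $\rho_M(\p)$ is infinite for each non-isolated prime $\p\in Z(X)$. Then $X$ is isomorphic to a direct summand of $M$.
\end{theorem}
\begin{proof}
For each $\p\in I$, fix linear maps $\alpha_\p\colon F_\p X\to F_\p M$ and $\gamma_\p\colon F_\p M\to F_\p X$ with $\gamma_\p\alpha_\p=1$. For each stratum $\Sigma\subseteq Z(X)\setminus I$, let $L_\Sigma$ be a set provided by Lemma \ref{exhaust}. Then $\rho_M(\Sigma)$ is infinite and $|L_\Sigma|\leq\rho_M(\Sigma)$. For all other strata, put $L_\Sigma=\emptyset$.

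We say that $\lambda$ \emph{meets} $\Sigma$ if $Z(S_\lambda)\cap\Sigma\neq\emptyset$. Each $\lambda$ meets only finitely many strata. An admissible set $L$ is \emph{good} if, for each stratum $\Sigma$, either $L_\Sigma\subseteq L$, or fewer than $\rho_M(\Sigma)$ elements of $L$ meet $\Sigma$. A \emph{splitting over $L$} is a pair of maps $f\colon X_L\to M_L$ and $g\colon M_L\to X$ such that $gf$ is the inclusion, and $F_\p f$ and $F_\p g$ are restrictions of $\alpha_\p$ and $\gamma_\p$ for all $\p\in I$. The empty set is good and carries a splitting. So it suffices to prove the following claim, and to apply it to $L=\emptyset$ and $J=\Lambda$.

\smallskip
\emph{Claim. Let $\kappa$ be an infinite cardinal, $L$ a good set, and $J\subseteq\Lambda$ with $|J|\leq\kappa$. Then each splitting over $L$ extends to a splitting over a good set $L'\supseteq L\cup J$ with $|L'\setminus L|\leq\kappa$.}

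\smallskip
First let $\kappa=\aleph_0$. Compose $f$ and $g$ with the projections of $\Omega_L$, and apply Lemma \ref{interp}(b) to $\Omega_L\subseteq\Omega$. This extends $f$ and $g$ to $f_0\colon X\to M$ and $g_0\colon M\to X$ with $F_\p f_0=\alpha_\p$ and $F_\p g_0=\gamma_\p$ for all $\p\in I$.

Let $W$ be the union of the strata $\Sigma$ with $L_\Sigma\not\subseteq L$, and let $\pi\colon M\to\Omega/\Omega_L$ be the natural map. Then $W\cap I=\emptyset$ and $M_L\subseteq\Ker\pi$. Let $\q\in W$. Since $L$ is good, \eqref{left} and \eqref{count} show that $\Ker F_\q\pi$ has dimension less than the infinite cardinal $\rho_M(\q)$. So $F_\q\pi$ has infinite rank. If $\q\notin W$, then $\q\in I$ or $F_\q X_L=F_\q X$. In both cases, $F_\q(1-g_0f_0)=0$. Thus Lemma \ref{step} applies to $(f_0,g_0)$. By its conditions (ii) and (iii), the new pair again extends $(f,g)$ and has the prescribed fibres on $I$, so the lemma can be applied repeatedly.

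We construct in this way pairs $(f_m,g_m)$, together with countable admissible sets $J\subseteq J_0\subseteq J_1\subseteq\cdots$. In step $m$, we consider elements $y_m\in X_{J_m}$ and $z_m\in M_{J_m}$, and we apply Lemma \ref{step} to $(f_m,g_m)$ with
$$y=y_m\qquad\text{and}\qquad E=\{z_0,\dots,z_m,f_m(y_0),\dots,f_m(y_{m-1})\}.$$
Inductively, $y_0,\dots,y_{m-1}\in\Ker(1-g_mf_m)$. So $f_{m+1}$ agrees with $f_m$ on these elements, and $y_0,\dots,y_m\in\Ker(1-g_{m+1}f_{m+1})$. We choose $J_{m+1}$ so that $f_{m+1}(y_m)\in M_{J_{m+1}}$, and so that $L_\Sigma\subseteq J_{m+1}$ whenever $\rho_M(\Sigma)\leq\aleph_0$ and $\Sigma$ is met by an element of $J_m$. By the usual bookkeeping, we can arrange that the $y_m$ and the $z_m$ generate $\bigcup_mX_{J_m}$ and $\bigcup_mM_{J_m}$, respectively.

Put $L'=L\cup\bigcup_mJ_m$. The sequences $(f_m)$ and $(g_m)$ are eventually constant at each element of $X_{L'}$ and $M_{L'}$, respectively. Their limits form a splitting over $L'$ which extends $(f,g)$. To see that $L'$ is good, we need only consider a stratum $\Sigma$ which is met by $L'\setminus L$ and satisfies $L_\Sigma\not\subseteq L'$. By construction, $\rho_M(\Sigma)$ is uncountable. Since $L$ is good and $L'\setminus L$ is countable, fewer than $\rho_M(\Sigma)$ elements of $L'$ meet $\Sigma$.

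Now let $\kappa$ be uncountable, and assume the claim for all smaller cardinals. Enumerate $J$ and each $L_\Sigma$ by their cardinalities. We construct a continuous chain of good sets $L_\delta$ $(\delta\leq\kappa)$ with compatible splittings, such that $L_0=L$ and $|L_\delta\setminus L|\leq|\delta|+\aleph_0$. At a successor step, we apply the claim for the cardinal $|\delta|+\aleph_0$ to $L_\delta$. We require $L_{\delta+1}$ to contain the elements of index $\leq\delta$ of $J$, and also those of each $L_\Sigma$ such that $\Sigma$ is met by $L_\delta\setminus L$.

At a limit ordinal $\delta$, we take unions. We must check that $L_\delta$ is good at each stratum $\Sigma$ met by $L_\delta\setminus L$. By construction, $L_\delta$ contains all elements of $L_\Sigma$ of index $<\delta$. If $\rho_M(\Sigma)\leq|\delta|$, then $L_\Sigma\subseteq L_\delta$. Otherwise, $|L_\delta\setminus L|<\rho_M(\Sigma)$, and the condition is inherited from $L$. The set $L'=L_\kappa$ proves the claim.
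\end{proof}

\begin{corollary}\label{conseq}
Let $X,M\in\Add T$.
\begin{itemize}
\item[\rm(a)] $X\in\Add M$ if and only if $Z(X)\subseteq Z(M)$. In particular, $M$ is a tilting module equivalent to $T$ if and only if $Z(M)=\Spec R$.
\item[\rm(b)] $M\oplus X\cong M$ if and only if $\rho_M+\rho_X=\rho_M$.
\item[\rm(c)] If each of $X$ and $M$ is isomorphic to a direct summand of the other, then $X\cong M$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) For the non-trivial implication, apply Theorem \ref{split} to $X$ and $M^{(\kappa)}$, where $\kappa$ is large. We have $Z(T)=\Spec R$, because $R$ has a finite coresolution by modules from $\Add T$.

(b) If $\rho_M+\rho_X=\rho_M$, then $\rho_M$ is infinite on $Z(X)$, and $\rho_{X^{(\omega)}}\leq\rho_M$. By Theorem \ref{split}, $M\cong X^{(\omega)}\oplus M'$ for some $M'$, whence $M\oplus X\cong M$. The converse is clear.

(c) Write $X\cong M\oplus X'$. Since $\rho_X\leq\rho_M$, we have $\rho_M+\rho_{X'}=\rho_M$, and (b) applies.
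\end{proof}

\begin{definition}
A module $M\in\Add T$ is \emph{big} if $\rho_M(\p)$ is zero or infinite for each non-isolated prime $\p$. It has \emph{infinite rank} if this holds for all primes $\p$.
\end{definition}

Theorem \ref{split} and Corollary \ref{conseq}(c) now give our main result.

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian ring, $T$ a tilting module, and $M,N\in\Add T$ big modules. Then $M\cong N$ if and only if $\rho_M=\rho_N$.
\end{theorem}

\begin{corollary}\label{local}
Let $T$ and $T'$ be tilting modules, and assume that $T$ is big. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $T\cong T'$;
\item[\rm(ii)] $T_\m\cong T'_\m$ for all $\m\in\mSpec R$;
\item[\rm(iii)] $\Tor_i^R(k(\p),T)\cong\Tor_i^R(k(\p),T')$ for all $\p\in\Spec R$ and all $i$.
\end{itemize}
Without the assumption that $T$ is big, {\rm(iii)} still implies $T^{(\omega)}\cong(T')^{(\omega)}$.
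\end{corollary}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Since $Z(T)=\Spec R$, the integer $\varphi(\p)$ is the only $i$ with $\Tor_i^R(k(\p),T)\neq0$. So (iii) says that $T$ and $T'$ are equivalent and have the same rank function. Now apply Theorem \ref{main}.
\end{proof}

It was observed in \cite{TS} that the direct sum of a compatible family of local tilting modules need not be tilting. One approximation step repairs this.

\begin{corollary}
For each $\m\in\mSpec R$, let $T(\m)$ be a tilting $R_\m$-module whose function is the restriction of $\varphi$. Consider any exact sequence
$$0\to B\to A\to\bigoplus_{\m}T(\m)\to0$$
with $A\in\cA$ and $B\in\cB$. Then $A$ is a tilting module equivalent to $T$.
\end{corollary}
\begin{proof}
The direct sum lies in $\cB$, so $A\in\cK$. Since $\Tor^R_{\varphi(\p)-1}(k(\p),B)=0$, the space $F_\p A$ maps onto $\bigoplus_\m F_\p T(\m)\neq0$ for each $\p$. Now apply Corollary \ref{conseq}(a).
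\end{proof}

\begin{example}\label{ex}
1. If $\varphi=0$, then the strata are the connected components of $\Spec R$, and Theorem \ref{main} gives Bass's theorem \cite{B} for commutative noetherian rings.

2. If $\varphi$ is strictly increasing, then all primes are isolated, and $\rho$ is a complete invariant on the whole of $\Add T$. This covers the injective modules over Gorenstein rings of finite dimension \cite{M} and the tilting modules of \cite{HNS}.

3. Let $R$ be a regular local ring of dimension two with maximal ideal $\m=(x,y)$. Let $\varphi(\m)=1$, and $\varphi=0$ elsewhere. Write rank functions as pairs $(\alpha,\beta)=(\rho(0),\rho(\m))$, and consider the Jouanolou algebra $A=R[u,v]/(xu+yv-1)$. The degree filtration of $A$ has as its factors the homogeneous components of $R[u,v]/(xu+yv)$, and these lie in $\cS$ by Lemma \ref{basic}(c). Moreover, $k(\m)\lo A=0$. So $A$ and $A/R$ lie in $\cK$, with ranks $(\aleph_0,0)$ and $(\aleph_0,1)$.

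Let $M\in\cK$. Since $M$ has projective dimension $\leq1$, it embeds into $M_x\oplus M_y$, and both of these localizations are projective. If $\alpha$ is finite, then $M\subseteq M_x\cap M_y$ is finitely generated, and $M=\m M$ gives $M=0$. So every module in $\cK$ is big. By Corollary \ref{conseq}(a) and Kaplansky's theorem \cite{K1}, $M$ is a direct sum of countably generated modules, whence $\beta\leq\alpha$. By Theorem \ref{main},
$$M\cong A^{(\alpha)}\oplus(A/R)^{(\beta)}.$$
Thus the non-zero modules in $\Add T$ correspond bijectively to the pairs of cardinals $\beta\leq\alpha$ with $\alpha$ infinite, and the tilting ones are those with $\beta\neq0$.
\end{example}

\section{The case of a countable spectrum}

\emph{In this section, $\Spec R$ is countable.} This holds, for instance, if $R$ is countable. Example \ref{ex}.3 shows that the ranks on different strata need not be independent. We now describe the relations among them for modules of infinite rank.

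\begin{lemma}\label{realize}
Let $W$ be a union of strata. Assume that for each $\q\in W$, there is $L\in\cF$ with $\q\in Z(L)\subseteq W$. Then $W=Z(P)$ for a countably generated module $P\in\cK$.
\end{lemma}
\begin{proof}
Let $\cP_W$ be the class of all $S\in\cP$ with $Z(S)\subseteq W$. Take $S\in\cP_W$ and finitely many elements of the modules $H_j(R/\p\lo S)$ with $j<\varphi(\p)$. We claim that there is a morphism $v\colon S\to S'$ in $\cP_W$ which kills these elements and satisfies $N(v)=\emptyset$.

Let $\q\in Z(S)$, and choose $L$ as in the assumption. After replacing $L$ by a finite power, Lemma \ref{basic}(c) gives a morphism $S\to L$ which is injective on $F_\q$. The given elements vanish in $L$, because $L\in\cB$. Hence they vanish in some finite free subcomplex of a free resolution of $L$ through which $S\to L$ factors. Applying Lemma \ref{lazard} to this subcomplex, we obtain $v_\q\colon S\to S_\q$ in $\cP_W$ which kills the given elements and satisfies $\q\notin N(v_\q)$. The sets $N(v_\q)\subseteq Z(S)$ have empty intersection, and they are closed in each noetherian space $\varphi^{-1}(i)$. So finitely many of them have empty intersection. The corresponding maps $v_\q$ are the components of the required morphism $v$.

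For $\q\in W$, the complex $K(\q)^*[\varphi(\q)]$ lies in $\cP_W$ and has non-zero $F_\q$. Since $\Spec R$ is countable, we can alternate the claim with the addition of such direct summands. This gives a sequence $S_0\to S_1\to\cdots$ in $\cP_W$ whose morphisms are injective on all $F_\p$, and whose homotopy colimit $P$ satisfies $P\in\cY$ and $Z(P)=W$.

We have $\pd_\p S_m\leq\depth R_\p$ for all $\p$. By the Auslander--Buchsbaum formula for complexes \cite{FI}, $H_i(S_m)=0$ for $i>0$. Complexes in $\cY$ have no homology in negative degrees. So $P$ is a countably generated module in $\cB$. Finally, let $B\in\cB$. By Lemma \ref{basic}(b) and (c), the maps $\Hom(S_{m+1},B)\to\Hom(S_m,B)$ are surjective, and $\Hom(S_m,B[i])=0$ for $i>0$. The Milnor sequence gives $\Ext^{>0}_R(P,B)=0$, so $P\in\cA$.
\end{proof}

For $\q\in\Spec R$, let $W(\q)$ be the intersection of all sets $Z(M)$ with $M\in\cK$ and $\q\in Z(M)$. It is a union of strata.

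\begin{lemma}\label{canon}
For each $\q\in\Spec R$, there is a countably generated module $P(\q)\in\cK$ of rank $\aleph_0$ on $W(\q)$ and rank $0$ elsewhere. It is unique up to isomorphism.
\end{lemma}
\begin{proof}
There are countably many modules $M_j\in\cK$ with $W(\q)=\bigcap_jZ(M_j)$. Let $\rr\in W(\q)$ and $0\neq e\in F_\rr M_j$. For each $j'$, there is a homomorphism $M_j\to M_{j'}$ that does not kill $e$. Indeed, write $M_j$ as a direct summand of an $\cS$-filtered module, apply Lemma \ref{basic}(c) to a finite stage whose fibre contains $e$, and extend the resulting map.

So there is a sequence $M_{j_0}\to M_{j_1}\to\cdots$ in which each index occurs infinitely often, and whose direct limit $L$ has $F_\rr L\neq0$. Clearly $L\in\cF$ and $Z(L)\subseteq W(\q)$. Lemma \ref{realize} gives a countably generated $P\in\cK$ with $Z(P)=W(\q)$, and we put $P(\q)=P^{(\omega)}$. Uniqueness follows from Theorem \ref{main}.
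\end{proof}

\begin{theorem}\label{structure}
Let $\Spec R$ be countable, and let $\rho$ be a function on $\Spec R$ whose values are zero or infinite cardinals. Then $\rho$ is the rank function of a module $M\in\Add T$ if and only if $\rho(\q)\leq\rho(\p)$ whenever $\p\in W(\q)$. In this case,
$$M\cong\bigoplus_{\q\in\Spec R}P(\q)^{(\rho(\q))}.$$
\end{theorem}
\begin{proof}
By Corollary \ref{conseq}(a), $\cK=\Add\bigoplus_\q P(\q)$. By Kaplansky's theorem, each $M\in\cK$ is a direct sum of countably generated modules. Let $\rho=\rho_M$ and $\p\in W(\q)$. At most $\rho(\p)$ of the summands have non-zero $F_\p$, and all the others have $F_\q=0$. Hence $\rho(\q)\leq\rho(\p)\cdot\aleph_0=\rho(\p)$.

Conversely, assume that the inequalities hold. The rank of the displayed direct sum at $\p$ is the sum of the countably many cardinals $\rho(\q)$ with $\p\in W(\q)$, and this sum equals $\rho(\p)$. Theorem \ref{main} completes the proof.
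\end{proof}

Call a family $(T(\m)\mid\m\in\mSpec R)$ of $R_\m$-modules \emph{matching} if $T(\m)_\p\cong T(\m')_\p$ for all primes $\p\subseteq\m\cap\m'$.

\begin{corollary}\label{glue}
Let $\Spec R$ be countable and $n<\omega$. The assignment $T\mapsto(T_\m\mid\m\in\mSpec R)$ is a bijection between the isomorphism classes of $n$-tilting $R$-modules of infinite rank and the isomorphism classes of matching families of $n$-tilting $R_\m$-modules of infinite rank. Its inverse is given by the formula of Theorem \ref{structure}, where $\rho(\q)=\rho_{T(\m)}(\q)$ for any $\m\supseteq\q$.
\end{corollary}
\begin{proof}
Localizations of $n$-tilting modules are $n$-tilting \cite[\S13.3]{GT}, and they have the same fibres. The assignment is injective by Corollary \ref{local}.

Let $(T(\m))$ be a matching family. The degrees and the dimensions of the fibres of the $T(\m)$ define functions $\varphi$ and $\rho$ on $\Spec R$. By Theorem \ref{known}(b), $\varphi$ corresponds to an $n$-tilting class over $R$, and we work with this class.

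Fix $\q$ and put $W=\{\p\mid\rho(\p)\geq\rho(\q)\}$. Two comparable primes lie in a common maximal ideal, so $W$ is a union of strata. For each $\m$, apply Theorem \ref{structure} over $R_\m$ to the function which equals $\aleph_0$ on $W\cap\Spec R_\m$ and $0$ elsewhere. This function satisfies the required inequalities, because $\rho_{T(\m)}$ does. We obtain $L(\m)\in\Add T(\m)$ with $Z(L(\m))=W\cap\Spec R_\m$. As an $R$-module, $L(\m)$ lies in $\cF$. By Lemma \ref{realize}, $W=Z(P)$ for some $P\in\cK$, and therefore $W(\q)\subseteq W$.

Thus $\rho$ satisfies the condition of Theorem \ref{structure}, and $\rho=\rho_M$ for some $M\in\cK$. The module $M$ is $n$-tilting by Corollary \ref{conseq}(a). Finally, $M_\m\cong T(\m)$ by Corollary \ref{local}, applied over $R_\m$.
\end{proof}

\begin{remark}
Some restriction on finite ranks is necessary in Theorem \ref{main} and Corollary \ref{local}. A non-principal invertible ideal is a $0$-tilting module with the same localizations as $R$, so a classification of all modules in $\Add T$ would include that of all finitely generated projective modules.

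The results of Section 2 hold for arbitrary $\Spec R$, but Lemma \ref{realize} does not. Let $R=\mathbb C[x,y]_{(x,y)}$, and let $\varphi=1$ at all non-zero primes and $\varphi(0)=0$. The quotient field $Q$ lies in $\cF$, and $Z(Q)=\{0\}$. A module $P\in\cK$ with $Z(P)=\{0\}$ would be a non-zero $Q$-vector space. This is impossible, because $Q$ has projective dimension $>1$ by \cite{K2}. We leave open which rank functions occur when $\Spec R$ is uncountable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJS} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez, M. Saor\'{\i}n, \emph{Compactly generated t-structures on the derived category of a Noetherian ring}, J. Algebra 324 (2010), 313--346.

\bibitem{APST} L. Angeleri H\"ugel, D. Posp\'{\i}\v{s}il, J. \v{S}\v{t}ov\'{\i}\v{c}ek, J. Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. 366 (2014), 3487--3517.

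\bibitem{B} H. Bass, \emph{Big projective modules are free}, Illinois J. Math. 7 (1963), 24--31.

\bibitem{BET} S. Bazzoni, P. C. Eklof, J. Trlifaj, \emph{Tilting cotorsion pairs}, Bull. London Math. Soc. 37 (2005), 683--696.

\bibitem{EE} D. Eisenbud, E. G. Evans, \emph{Generating modules efficiently: theorems from algebraic K-theory}, J. Algebra 27 (1973), 278--305.

\bibitem{FI} H.-B. Foxby, S. Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. 331 (2003), 119--137.

\bibitem{F} L. Fuchs, \emph{On divisible modules over domains}, in: Abelian Groups and Modules (Udine, 1984), CISM Courses and Lectures 287, Springer, 1984, 341--356.

\bibitem{GT} R. G\"obel, J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HHZ} M. Hrbek, J. Hu, R. Zhu, \emph{Gluing compactly generated t-structures over stalks of affine schemes}, arXiv:2101.09966.

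\bibitem{HNS} M. Hrbek, T. Nakamura, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, arXiv:2207.01309.

\bibitem{HS} M. Hrbek, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting classes over commutative rings}, arXiv:1701.05534.

\bibitem{HST} M. Hrbek, J. \v{S}\v{t}ov\'{\i}\v{c}ek, J. Trlifaj, \emph{Zariski locality of quasi-coherent sheaves associated with tilting}, arXiv:1712.08899.

\bibitem{K1} I. Kaplansky, \emph{Projective modules}, Ann. of Math. 68 (1958), 372--377.

\bibitem{K2} I. Kaplansky, \emph{The homological dimension of a quotient field}, Nagoya Math. J. 27 (1966), 139--142.

\bibitem{M} E. Matlis, \emph{Injective modules over Noetherian rings}, Pacific J. Math. 8 (1958), 511--528.

\bibitem{STH} J. \v{S}\v{t}ov\'{\i}\v{c}ek, J. Trlifaj, D. Herbera, \emph{Cotilting modules over commutative noetherian rings}, J. Pure Appl. Algebra 218 (2014), 1696--1711.

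\bibitem{TS} J. Trlifaj, S. \c{S}ahinkaya, \emph{Colocalization and cotilting for commutative noetherian rings}, arXiv:1306.6234.

\end{thebibliography}

\end{document}
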